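\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\frust}{\mathsf{frust}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Measuring Imbalance in Logarithmic Space:\\
Near-Optimal Streaming Bounds for the Frustration Index}
\author{Claude}
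\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The frustration index of a complete signed graph is the least number of signs that
must change to make the graph structurally balanced. Ashvinkumar, Assadi, Deng, Gao
and Wang [RANDOM 2023] showed that one pass over the edges can decide whether the
index is zero with $O(\log n)$ bits, and can $(1+\eps)$-approximate it, together with
a partition, with $\Ot(n/\eps^6)$ space.

We show that approximating the index is, for every fixed $\eps$, as cheap as testing
whether it is zero. Our one-pass algorithm returns a $(1\pm\eps)$-estimate using
$O(\eps^{-4}+\eps^{-2}\log^3(1/\eps)\log n)$ bits, and we prove that
$\Omega(\eps^{-4}+\eps^{-2}\log n)$ bits are necessary. If the partition itself is
required, we show that the space complexity is $\Theta(n/\eps^2)$ bits, attained in
time $\Ot(n^2)+2^{O(1/\eps^2)}$. These bounds are for constant success probability,
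and the lower bounds hold for all sufficiently small $\eps\ge n^{-1/2}$.

The lower bounds extend to Max-Cut in dense graphs. The $\Omega(\eps^{-4})$ bound
comes from a new one-way communication problem about a hidden covariance matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

A signed graph records which pairs in a population are friendly and which are
hostile. By the theorem of Cartwright and Harary~\cite{CH56}, a complete signed graph
has no unstable triangle exactly when it splits into two camps, with friendship
inside the camps and hostility between them. Such a graph is called \emph{balanced}.
Real networks are rarely exactly balanced, and the \emph{frustration index} counts
the edges that contradict the best split. It is also the optimal cost of correlation
clustering with at most two clusters~\cite{BBC04,GG06}. This leads to two tasks.
\begin{itemize}
\item \textbf{Frustration Index Estimation}: report the index up to a factor
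$1\pm\eps$.
\item \textbf{Frustration-minimizing Partition}: report a split whose cost is at most
$1+\eps$ times the index.
\end{itemize}

Ashvinkumar, Assadi, Deng, Gao and Wang~\cite{AAD23} studied balance in the graph
streaming model. They test balance with $O(\log n)$ bits. Their main approximation
theorem finds a $(1+\eps)$-approximate partition, with high probability, in
$O(n\eps^{-6}\log^4(n/\eps))$ space and
$\Ot(n^2/\eps^2+n(1/\eps)^{O(\eps^{-4})})$ time. They also note that cut sparsifiers
give $\Ot(n/\eps^2)$ space if exponential time is allowed. To our knowledge, no
$(1\pm\eps)$-estimate of the index in $o(n)$ space was known. Thus an exponential gap
separated recognizing balance from measuring the distance to it. We ask:
\emph{how much memory does each of the two tasks need, as a function of both $n$ and
$\eps$?}

\subsection{Our Contributions}

\paragraph{Frustration index estimation.} Our first result removes the exponential
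gap.

\begin{result}[Informal statement of Theorem~\ref{thm:value}]\label{res:value}
One pass and $O(\eps^{-4}+\eps^{-2}\log^3(1/\eps)\log n)$ bits suffice to estimate
the frustration index within a factor $1\pm\eps$.
\end{result}

There is no additive error and no assumption on the size of the index.

\paragraph{Frustration-minimizing partition.} Our second result removes all
logarithmic factors from the space bound, even compared with the exponential-time
algorithm.

\begin{result}[Informal statement of Theorem~\ref{thm:part}]\label{res:part}
One pass and $O(n/\eps^2)$ bits suffice to find a $(1+\eps)$-approximate partition,
in time $\Ot(n^2)+2^{O(1/\eps^2)}$.
\end{result}

Both results have constant success probability. Failure probability $1/n$, as
in~\cite{AAD23}, costs a factor $O(\log n)$ in space.

\paragraph{Lower bounds.} The dependence on $\eps$ in these bounds is inherent.

\begin{result}[Informal statement of Theorem~\ref{thm:lb}]\label{res:lb}
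For small $\eps\ge n^{-1/2}$, estimation in one pass needs
$\Omega(\eps^{-4}+\eps^{-2}\log n)$ bits, and finding a partition needs
$\Omega(n/\eps^2)$ bits.
\end{result}

Hence the partition problem has space complexity $\Theta(n/\eps^2)$. Estimation has
complexity $\Theta(\log n)$ for small constant $\eps$, and $\Theta(\eps^{-4})$ for
$n^{-1/2}\le\eps\le(\log n)^{-0.51}$. In general our two bounds for estimation differ
by a factor $\log^3(1/\eps)$ in the second term. We have not been able to close this
gap.

\subsection{Our Techniques}

\paragraph{Frustration index estimation.} The signs at a random \emph{pivot} vertex
define a partition that is a constant-factor approximation~\cite{BBC04}. Its
frustrated edges form a \emph{flip-graph}, as in~\cite{AAD23}. We cannot store the
partition, but the flip-graph is a linear function of the input over $\mathbb F_2$,
so we can sketch it. We write the index as
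\[
\text{(cost of the pivot partition)}-\text{(linear gain)}-\text{(quadratic gain)}.
\]
The first term is a Frobenius norm. The second comes from vertices that clearly
ought to change sides. It is a sum of a function of the degrees in the flip-graph,
and we estimate it by combining multilevel Monte Carlo~\cite{Gil08} with subsampling
and sparse recovery, in the tradition of~\cite{IW05}. The third term is the optimum
of a quadratic program on the few vertices that might move. Separating clear vertices
from doubtful ones is an idea of Giotis and Guruswami~\cite{GG06} and of Karpinski
and Schudy~\cite{KS09}. The point of our decomposition is that all coefficients of
the program, and its support, are fixed in size by the frustration. A \emph{uniform}
sample of $O(\eps^{-2})$ vertices then estimates it with relative error, and this
sample can be chosen before the stream. The sampling lemma adapts the minimax and
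symmetrization argument of Bender and Krauthgamer~\cite{BK26}.

\paragraph{Frustration-minimizing partition.} We store all signs at $O(\eps^{-2})$
random vertices and solve the quadratic program on the sample. Bender and Krauthgamer
extend a sample solution by linear programming. We use Blackwell's approachability
iteration~\cite{Bla56} instead, which fits in the space bound.

\paragraph{Lower bounds.} For the $\Omega(\eps^{-4})$ bound, Alice holds a random
$N\times N$ sign matrix with $N\approx\eps^{-2}$, and Bob holds a Gaussian matrix. In
one case the two are independent. In the other, a hidden combination of Bob's columns
has a covariance that is slightly tilted toward Alice's matrix. The tilt changes the
index noticeably. A second-moment calculation reduces Bob's advantage to a
determinant involving two inputs on which Alice sends the same message. Unless she
sends $\Omega(N^2)$ bits, two such inputs are typically almost orthogonal, and the
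determinant is close to $1$.

\subsection{Related Work}

Karpinski and Schudy~\cite{KS09} gave offline approximation schemes with running time
$O(n^2)+2^{O(1/\eps^2)}$ for a class of dense minimization problems that includes
ours. Result~\ref{res:part} matches this time up to logarithmic factors in one pass.
Sparsifier-based streaming algorithms for correlation clustering appear
in~\cite{ACG15,AKP25}. For an unrestricted number of clusters, Assadi, Shah and
Wang~\cite{ASW23} estimate the cost in polylogarithmic space with additive error.

For Max-Cut with additive error $\eps n^2$, three recent
papers~\cite{BK26,BW26,He26} show that $O(\eps^{-2})$ sampled vertices suffice.
He~\cite{He26} also proves an $\Omega(\eps^{-4})$ bound for non-adaptive
\emph{queries}. Additive error says nothing about graphs that are close to balanced,
and query lower bounds do not constrain algorithms that read every edge. Liu, Nguyen,
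Singer and Woodruff~\cite{LNSW26} show that outputting a $(1-\eps)$-approximate
maximum cut of a dense graph in a stream takes $O(n/\eps^2)$ and $\Omega(n)$ bits.
Corollary~\ref{cor:maxcut} shows that their upper bound is tight.

\section{Preliminaries}

\paragraph{Notation.} A complete signed graph on $V=[n]$ is a symmetric matrix
$A\in\{\pm1\}^{V\times V}$ with $A_{vv}=1$. A partition is a vector
$x\in\{\pm1\}^V$. We write $\avg$ for a uniform average, $u_+=\max(u,0)$, and $e_v$
for a standard basis vector. For a matrix, $\|\cdot\|$ is the operator norm and
$\|\cdot\|_F$ the Frobenius norm. Standard tools are stated in
Appendix~\ref{app:tools}.

\subsection{Problem Definition}

A pair $\{u,v\}$ is \emph{frustrated} by $x$ if $A_{uv}\ne x_ux_v$. Let $\frust(x)$
be the number of such pairs and let $\OPT=\min_x\frust(x)\le n^2/4$. With
$\Psi(x)=\sum_{u<v}A_{uv}x_ux_v$, we have
\begin{equation}\label{eq:frust}
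\frust(x)=\tfrac18\|A-xx^\top\|_F^2=\tfrac12\Big(\tbinom n2-\Psi(x)\Big).
\end{equation}

\begin{problem}[Frustration Index Estimation]\label{p:value}
Output a number within $\eps\cdot\OPT$ of $\OPT$.
\end{problem}
\begin{problem}[Frustration-minimizing Partition]\label{p:part}
Output $x$ with $\frust(x)\le(1+\eps)\OPT$.
\end{problem}

Every pair arrives once, with its sign, in arbitrary order. The answer is produced
after the stream. Space is measured in bits, and our upper bounds include random
seeds and post-processing. If $\eps<n^{-1/2}$, storing the graph and trying all
partitions meets all of our upper bounds. So we assume $\eps\ge n^{-1/2}$. In
Sections~\ref{sec:value} and~\ref{sec:part}, $s=\Theta(\eps^{-2})=O(n)$ is a power of
$4$, with a sufficiently large hidden constant.

\section{Frustration Index Estimation in Logarithmic Space}\label{sec:value}

\begin{theorem}[Formalization of Result~\ref{res:value}]\label{thm:value}
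For every $\eps\in(0,1/2)$, a randomized single-pass algorithm solves
Problem~\ref{p:value} with probability at least $9/10$ using
$O(\eps^{-4}+\eps^{-2}\log^3(1/\eps)\log n)$ bits. Its running time is
$n^2\poly(\eps^{-1}\log n)+2^{O(1/\eps^2)}$.
\end{theorem}

Sections~\ref{sec:pivot} and~\ref{sec:local} split the index into three terms and
estimate the first. Sections~\ref{sec:sample} and~\ref{sec:rows} estimate the other
two.

\subsection{The Pivot Partition}\label{sec:pivot}

Choose $p\in V$ uniformly and let $x_v=A_{pv}$.

\begin{lemma}\label{lem:pivot}
$\E\,\frust(x)\le3\,\OPT$.
\end{lemma}
\begin{proof}
A pair $\{u,v\}$ is frustrated by $x$ exactly when $puv$ is a triangle with an odd
number of negative edges. Every such triangle contains a pair frustrated by an
optimal partition, so there are at most $n\cdot\OPT$ of them. Each is counted for
three pivots.
\end{proof}

The following is the product form of the AMS sketch~\cite{AMS99,IM08}.

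\begin{lemma}\label{lem:ams}
With $O(\eta^{-2}\log n)$ bits one can estimate $\frust(x)$ within a factor
$1\pm\eta$ with probability $99/100$. Here $x$ is the pivot partition, or any
partition that is given after the stream and is independent of the sketch.
\end{lemma}
\begin{proof}
Let $g,g'$ be independent vectors of $4$-wise independent signs. Let
$M=A-xx^\top$ and $Y=g^\top Mg'=g^\top Ag'-\ip gx\ip{g'}x$. Three counters determine
$Y$; for the pivot partition, the last two are updated when an edge at $p$ arrives.
We have $\E Y^2=\|M\|_F^2$. The bound $\E\ip gu^4\le3\|u\|_2^4$, applied twice with
Minkowski's inequality, gives $\E Y^4\le3\E\|Mg'\|_2^4\le9\|M\|_F^4$. Average
$O(\eta^{-2})$ copies of $Y^2$ and use Chebyshev's inequality and~\eqref{eq:frust}.
\end{proof}

Let $F_{vw}=\one[A_{vw}\neq x_vx_w]$ be the adjacency matrix of the flip-graph. Put
\[
t_v=\avg_wF_{vw},\qquad \gamma=\avg_vt_v=\frac{2\,\frust(x)}{n^2},\qquad
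h_v=2t_v-1,\qquad B_{vw}=1-2F_{vw}.
\]
For $z\in\R^V$ write $\mu_z=z/n$. For $z\in\{0,1\}^V$, let $x^z$ be obtained from $x$
by moving the vertices with $z_v=1$. Expanding
$\frust(x^z)=\frac14\sum_{v,w}\big(1-B_{vw}(1-2z_v)(1-2z_w)\big)$ gives
\begin{equation}\label{eq:gain}
\frust(x^z)=n^2\big(\gamma/2-g(z)\big),\qquad
g(z):=\ip{\mu_z}{h}+\ip{\mu_z}{B\mu_z}.
\end{equation}
Let $z^*$ maximize $g$. By complementing we may assume $\zeta:=\avg z^*\le1/2$. Each
of the $\zeta(1-\zeta)n^2$ pairs separated by $z^*$ is frustrated by $x$ or by
$x^{z^*}$. Hence $\zeta(1-\zeta)\le\gamma$, and so $\zeta\le2\gamma$.

\subsection{Isolating a Small Quadratic Program}\label{sec:local}

Run Lemma~\ref{lem:ams} with $\eta=1/3$. If the estimate is $0$, our algorithms
return $0$, or $x$, respectively. This is correct when $\gamma=0$, so assume
$\gamma>0$. From the estimate we obtain a power of two $\rho$ that, on success, lies
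in $[\gamma,4\gamma]$.

Let $C=(c_1,\dots,c_s)$ be independent uniform vertices. Put
$\hat t_v=\avg_jF_{vc_j}$ and $\hat h_v=2\hat t_v-1$. Then $\E\hat t_v=t_v$ and
$\E(\hat h_v-h_v)^2\le4t_v/s$. By Markov's inequality, with probability at least
$96/100$,
\begin{equation}\label{eq:good}
\gamma n^2\le600\,\OPT,\quad \gamma\le\rho\le4\gamma,\quad
\avg_v\hat t_v\le100\gamma,\quad \avg_v(\hat h_v-h_v)^2\le400\gamma/s .
\end{equation}
From now on we fix $p,\rho,C$ satisfying~\eqref{eq:good}. Define
\[
\beta=\begin{cases}800\rho&\text{if }800\rho\le1/2,\\2&\text{otherwise,}\end{cases}
\qquad T=\{v:\hat h_v\ge-\beta\},\qquad\tau=|T|/n .
\]
In the first case every $v\in T$ has $\hat t_v\ge1/4$, so $\tau\le400\gamma$. In the
second case $T=V$. In both cases
\begin{equation}\label{eq:beta}
2\tau\le\beta,\qquad2\zeta\le\beta,\qquad\beta=O(\gamma).
\end{equation}
Let $b_v=\min(\hat h_v,\beta)$ on $T$ and $b_v=0$ elsewhere, so that $|b_v|\le\beta$.
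Let $\bar B$ agree with $B$ on $T\times T$ and vanish elsewhere. For $\omega\in\R^V$
define
\[
q(\omega)=\ip\omega b+\ip\omega{\bar B\omega},\qquad
q^*=\max_{z\in[0,1]^V}q(\mu_z),\qquad\Lambda=\avg_v(h_v-\beta)_+ .
\]
The diagonal of $\bar B$ is nonnegative. So $q(\mu_z)$ is convex in each coordinate
of $z$, and $q^*$ is attained on $\{0,1\}^V$. For $z\in\{0,1\}^V$, let $z^\sharp$ be
the vector that equals $0$ outside $T$, equals $1$ where $\hat h_v>\beta$, and agrees
with $z$ elsewhere.

\begin{lemma}[Localization]\label{lem:local}
We have $g(z^*)\le\Lambda+q^*+O(\gamma/\sqrt s)$. Moreover,
$g(z^\sharp)\ge\Lambda+q(\mu_z)-O(\gamma/\sqrt s)$ for every $z\in\{0,1\}^V$.
Consequently
\[
\OPT=n^2\big(\gamma/2-\Lambda-q^*\pm O(\gamma/\sqrt s)\big).
\]
\end{lemma}
\begin{proof}
Define $\hat g$ and $\hat\Lambda$ as $g$ and $\Lambda$, with $\hat h$ in place of
$h$. By Cauchy--Schwarz and~\eqref{eq:good}, every set $U$ of $O(\gamma n)$ vertices
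satisfies $\frac1n\sum_{v\in U}|\hat h_v-h_v|=O(\gamma/\sqrt s)$. Hence $g$ and
$\hat g$ differ by $O(\gamma/\sqrt s)$ at $z^*$ and at every $z^\sharp$. The same
holds for $\Lambda$ and $\hat\Lambda$, whose summands vanish outside
$T\cup\{v:t_v>1/2\}$. It remains to prove the two inequalities, without error terms,
for $\hat g$ and $\hat\Lambda$. We use that for $z,z'\in\{0,1\}^V$,
\begin{equation}\label{eq:lip}
|\ip{\mu_z}{B\mu_z}-\ip{\mu_{z'}}{B\mu_{z'}}|\le\avg|z-z'|\cdot\avg(z+z'),
\end{equation}
and that for $z$ supported on $T$,
\begin{equation}\label{eq:split}
\hat g(z)=q(\mu_z)+\avg_vz_v(\hat h_v-\beta)_+ .
\end{equation}

Let $z'$ be $z^*$ with its entries outside $T$ set to zero. Each changed entry raises
the linear part of $\hat g$ by at least $\beta/n$. By~\eqref{eq:lip}, the quadratic
part falls by at most $2\zeta/n\le\beta/n$ per changed entry. So
$\hat g(z^*)\le\hat g(z')\le q^*+\hat\Lambda$ by~\eqref{eq:split}.

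For the second inequality, zeroing $z$ outside $T$ does not change $q$. Then we raise
to $1$ the entries with $\hat h_v>\beta$. Each changed entry adds $\beta/n$ to the
linear part of $q$ and costs at most $2\tau/n\le\beta/n$ in the quadratic part. So
$q(\mu_{z^\sharp})\ge q(\mu_z)$, and
$\hat g(z^\sharp)=q(\mu_{z^\sharp})+\hat\Lambda$ by~\eqref{eq:split}.
\end{proof}

\subsection{A Sampling Lemma for the Quadratic Term}\label{sec:sample}

Let $S=(v_1,\dots,v_s)$ be fresh independent uniform vertices, and let $\tau_S$ be
the fraction of them in $T$. For $y\in\R^s$ put $\nu_y=\frac1s\sum_iy_ie_{v_i}$. Let
$\mu$ and $\nu$ denote $\mu_z$ and $\nu_y$ for the all-ones vectors. Define
$q^*_S=\max_{y\in[0,1]^s}q(\nu_y)$, which is again attained on $\{0,1\}^s$. Let
\[
\cF=\{\alpha b+\bar B\mu_z+\bar B\nu_y:\ |\alpha|\le1,\ \avg z_v^2\le1,\
\avg y_i^2\le1\},\qquad \Delta=\max_{f\in\cF}|\ip{\nu-\mu}{f_+}| .
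\]
The set $\cF$ is compact, convex and symmetric. The next proof follows~\cite{BK26}.
We add a linear term, keep track of the support $T$, and use Euclidean balls, which
Section~\ref{sec:part} needs.

\begin{lemma}\label{lem:sample}
$|q^*_S-q^*|\le\Delta$ and $\E\Delta\le16\beta/\sqrt s$.
\end{lemma}
\begin{proof}
Fix $y\in[0,1]^s$. By the minimax theorem,
\[
\min_{z\in[0,1]^V}\max_{f\in\cF}\ip{\nu_y-\mu_z}f
=\max_{f\in\cF}\big(\ip{\nu_y}f-\ip\mu{f_+}\big)
\le\max_{f\in\cF}\ip{\nu-\mu}{f_+}\le\Delta .
\]
Take the minimizing $z$ and $f=b+\bar B\mu_z+\bar B\nu_y\in\cF$. Then
$q(\nu_y)-q(\mu_z)=\ip{\nu_y-\mu_z}f\le\Delta$. So $q^*_S\le q^*+\Delta$. Exchanging
the roles of $y$ and $z$ gives $q^*\le q^*_S+\Delta$.

Let $S'=(v_{s+1},\dots,v_{2s})$ be an independent copy of $S$. Define
$\cF'\supseteq\cF$ by replacing $\nu_y$ with $\frac1s\sum_{j\le2s}y_je_{v_j}$, where
$\sum_{j\le 2s}y_j^2\le s$. The set $\cF'$ is unchanged when $v_i$ and $v_{s+i}$ are
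swapped. For independent uniform signs $\sigma\in\{\pm1\}^s$, Jensen's inequality,
random swaps and Proposition~\ref{t:contr} give
\[
\E\Delta\le\E\max_{f\in\cF'}\Big|\frac1s\sum_{i\le s}\big(f_+(v_i)-f_+(v_{s+i})\big)\Big|
\le2\,\E\max_{f\in\cF'}|\ip{\nu_\sigma}{f_+}|
\le4\,\E\max_{f\in\cF'}|\ip{\nu_\sigma}f| .
\]
With $u=\bar B\nu_\sigma$, the last maximum equals
\[
|\ip{\nu_\sigma}b|+\big(\avg_vu_v^2\big)^{1/2}
+\Big(\frac1s\sum_{j\le2s}u_{v_j}^2\Big)^{1/2}.
\]
We have $\E_\sigma u_v^2=\one[v\in T]\,\tau_S/s$. So the three terms have
expectations over $\sigma$ at most $\beta/\sqrt s$, $\sqrt{\tau\tau_S/s}$ and
$(\tau_S+\tau_{S'})/\sqrt s$. Since $\E\tau_S=\tau\le\beta$, we get
$\E\Delta\le4(\beta+3\tau)/\sqrt s\le16\beta/\sqrt s$.
\end{proof}

\subsection{A Sketch for the Linear Term}\label{sec:rows}

The term $\Lambda$ may come from very few vertices, all missed by $S$. We estimate it
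with a linear sketch. A \emph{toggle} adds $1$ modulo $2$ to one entry of a matrix.

\begin{lemma}\label{lem:rows}
Let $m$ be a power of two with $s=O(m)$. Let $F\in\{0,1\}^{m\times m}$ be built from
the zero matrix by a stream of toggles, and let $t_v$ be its row means. There is a
sketch of $O(s\log^3s\log m)$ bits with the following guarantee. After the stream it
is given a power of two $\rho\in[\avg_vt_v,4]$ and a $4$-Lipschitz function $\phi$
that vanishes on $[0,1/4]$, both independent of its coins. With probability $99/100$
it returns $\avg_v\phi(t_v)\pm O(\rho/\sqrt s)$. A toggle takes $\poly(s,\log m)$
time.
\end{lemma}
\begin{proof}
If $\rho m\le1/4$, then every $t_v\le1/4$ and the answer is $0$. For each of the
$O(\log m)$ other values of $\rho$ we keep one copy of the structure below. Only one
copy is decoded, so all copies can share their seeds.

\emph{One row.} Let $L=\log_2s$. Fix a generator of $s$ pairwise independent uniform
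columns with a seed of $O(\log m)$ bits. For a row with mean $t$, let $t^{(\ell)}$ be
its mean on the first $2^\ell$ of these columns. Put $D_0=\phi(t^{(0)})$ and
$D_\ell=\phi(t^{(\ell)})-\phi(t^{(\ell-1)})$ for $1\le\ell\le L$. Pairwise
independence gives $\E(t^{(\ell)}-t^{(\ell-1)})^2\le t2^{-\ell}$. Therefore
\begin{equation}\label{eq:levels}
\E D_\ell^2\le16\,t\,2^{-\ell}\quad(0\le\ell\le L),\qquad
\Big|\sum_\ell\E D_\ell-\phi(t)\Big|\le32\,t/\sqrt s .
\end{equation}
For the second bound, note that the sum equals $\E\phi(t^{(L)})$. If $t\ge1/8$, the
error is at most $4\sqrt{t/s}\le32t/\sqrt s$. If $t<1/8$, then $\phi(t)=0$ and
$|\phi(t^{(L)})|\le32(t^{(L)}-t)^2$, whose mean is at most $32t/s$.

\emph{The estimator.} Make $R=s(L+1)$ virtual copies of every row, $N=mR$ in total.
At level $\ell$, keep each copy with probability $\pi_\ell=1/(2^{\ell+2}\rho m)\le1$,
and give it its own seed for the column generator, independent of this decision. A
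pairwise independent hash function with $O(\log m)$-bit values supplies the decision
and the seed of every copy. Different levels use independent hash functions. Let
\[
\widetilde\Lambda=\sum_{\ell=0}^L\frac1{N\pi_\ell}
\sum_{u\text{ kept at level }\ell}D_\ell(u).
\]
By~\eqref{eq:levels}, its bias is at most $32\rho/\sqrt s$. Its variance is at most
$\sum_\ell16\rho2^{-\ell}/(N\pi_\ell)=64(L+1)\rho^2/R=64\rho^2/s$. So its error is
$O(\rho/\sqrt s)$ except with probability $1/400$.

\emph{Recovering the sampled entries.} A copy whose sampled entries are all zero has
$D_\ell=0$. The expected number of ones sampled at level $\ell$ is at most
$N\pi_\ell2^\ell\rho=R/4$. So, except with probability $1/400$, at most
$k=100R(L+1)$ ones are sampled in total. Hash the copies into $O(k^2)$ buckets with a
further pairwise independent function. Except with probability $1/400$, the at most
$k$ copies containing a sampled one go to distinct buckets.

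Let $Z$ be the binary vector whose entry $(\ell,j,i)$ is the sum modulo $2$ of the
$i$-th sampled entries of the copies kept at level $\ell$ in bucket $j$. It is linear
in $F$ and has length $\poly(s)$. On the two events above it has weight at most $k$
and determines $\widetilde\Lambda$. We store only its syndrome
(Proposition~\ref{t:bch}), which takes $O(k\log s)=O(s\log^3s)$ bits. The seeds take
$O(L\log m)$ bits. To process a toggle, we scan the sampled positions of the $R$
copies of its row.
\end{proof}

\subsection{The Complete Algorithm}

\begin{mdframed}
\textbf{Estimating the frustration index.}
\begin{enumerate}
\item Choose $p$, $C$ and $S$.
\item During the stream:
\begin{itemize}
\item store the signs of all pairs inside $\{p\}\cup C\cup S$;
\item run Lemma~\ref{lem:ams} twice independently, once to get $\rho$ and once with
$\eta=1/\sqrt s$ to get an estimate $\widetilde\gamma$ of $\gamma$;
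\item run Lemma~\ref{lem:rows} on the flip-graph $F$.
\end{itemize}
\item Compute $\beta$ and an estimate $\widetilde\Lambda$ of $\Lambda$. Compute
$q^*_S$ by trying all $y\in\{0,1\}^s$.
\item Return $n^2(\widetilde\gamma/2-\widetilde\Lambda-q^*_S)$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
With $a_{vw}=\one[A_{vw}=-1]$ we have $F_{vw}\equiv a_{vw}+a_{pv}+a_{pw}\pmod2$. So a
negative edge away from $p$ causes two toggles, and a negative edge at $p$ causes
$O(n)$ toggles. Pad $F$ with zeros to size $m\in[n,2n)$, a power of two, and take
$\phi(t)=(2tm/n-1-\beta)_+$. This function meets the hypotheses of
Lemma~\ref{lem:rows}, and its average over the padded rows is $(n/m)\Lambda$. The
stored signs determine $F$ on $S\times(C\cup S)$, and hence $q(\nu_y)$ for every $y$.

Condition on~\eqref{eq:good}. By Lemmas~\ref{lem:ams}, \ref{lem:sample}
and~\ref{lem:rows}, each of $|\widetilde\gamma-\gamma|$, $|q^*_S-q^*|$ and
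$|\widetilde\Lambda-\Lambda|$ is $O(\gamma/\sqrt s)$ with probability $99/100$. By
Lemma~\ref{lem:local}, the output is then
$\OPT\pm O(\gamma n^2/\sqrt s)=(1\pm\eps)\OPT$. The total failure probability is at
most $7/100$.

The stored signs take $O(s^2)$ bits. The names of the sampled vertices and
Lemma~\ref{lem:ams} take $O(s\log n)$ bits, and Lemma~\ref{lem:rows} takes
$O(s\log^3s\log n)$ bits. There are $O(n^2)$ toggles, and the final search takes
$2^s\poly(s,\log n)$ time.
\end{proof}

\section{Frustration-minimizing Partition in Optimal Space}\label{sec:part}

\begin{theorem}[Formalization of Result~\ref{res:part}]\label{thm:part}
For every $\eps\in(0,1/2)$, a randomized single-pass algorithm solves
Problem~\ref{p:part} with probability at least $9/10$, using $O(n/\eps^2)$ bits and
$\Ot(n^2)+2^{O(1/\eps^2)}$ time. Success probability $1-1/n$ can be achieved with
$O(n\eps^{-2}\log n)$ bits and $\Ot(n^2/\eps^2)+2^{O(1/\eps^2)}$ time.
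\end{theorem}

We keep the notation of Section~\ref{sec:value}. It remains to turn a solution on $S$
into a solution on $V$ while seeing only the columns $S$ of $\bar B$. For
$\omega\in\R^V$ and $r=(r_0,\dots,r_s)$, define
\[
\Phi(\omega)=\Big(\ip\omega b,\frac{(\bar B\omega)_{v_1}}{\sqrt s},\dots,
\frac{(\bar B\omega)_{v_s}}{\sqrt s}\Big),\qquad
f_r=r_0b+\frac1{\sqrt s}\sum_{i=1}^sr_i\bar Be_{v_i}.
\]
Both depend only on $b$ and these columns. Also $\ip r{\Phi(\omega)}=\ip\omega{f_r}$
and $f_r\in\|r\|_2\cdot\cF$.

\begin{mdframed}
\textbf{Finding a partition.}
\begin{enumerate}
\item Choose $p$, $C$ and $S$. During the stream, store the signs of all pairs that
meet $\{p\}\cup C\cup S$, and run Lemma~\ref{lem:ams} to get $\rho$.
\item Find $y\in\{0,1\}^s$ with $q(\nu_y)=q^*_S$ by exhaustive search.
\item Let $r^0=0$. For $k=1,\dots,s$, let $z^k$ be the indicator vector of
$\{v:f_{r^{k-1}}(v)>0\}$, and let $r^k=r^{k-1}+\Phi(\nu_y-\mu_{z^k})$.
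\item Let $\bar z=\avg_kz^k$. Draw $z\in\{0,1\}^V$ with independent entries and mean
$\bar z$. Return $x^{z^\sharp}$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:extend}
$\E[q^*-q(\mu_z)]\le108\beta/\sqrt s$, where the expectation is over $S$ and the
rounding.
\end{lemma}
\begin{proof}
Each increment $\Phi(\nu_y-\mu_{z^k})$ has norm at most
$2\beta+\tau+\tau_S\le D:=3\beta+\tau_S$. With $f=f_{r^{k-1}}$, the choice of $z^k$
gives
\[
\ip{r^{k-1}}{\Phi(\nu_y-\mu_{z^k})}=\ip{\nu_y}f-\ip\mu{f_+}
\le\ip{\nu-\mu}{f_+}\le\Delta\|r^{k-1}\|_2 .
\]
So $\|r^k\|_2^2\le(\|r^{k-1}\|_2+\Delta)^2+D^2$, and by induction
$\|r^k\|_2\le k\Delta+D\sqrt k$. Put $\omega=\nu_y-\mu_{\bar z}$ and
$\eta=\Delta+D/\sqrt s$. Then $\|\Phi(\omega)\|_2=\|r^s\|_2/s\le\eta$. In particular
$|\ip\omega b|\le\eta$ and, by Cauchy--Schwarz, $\ip\nu{|\bar B\omega|}\le\eta$.
Since $\pm\bar B\omega\in\cF$ and $|f|=f_++(-f)_+$, we also have
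$\ip\mu{|\bar B\omega|}\le\eta+2\Delta$. Therefore
\[
q^*_S-q(\mu_{\bar z})=\ip\omega b+\ip{\nu_y+\mu_{\bar z}}{\bar B\omega}
\le3\eta+2\Delta .
\]
By Lemma~\ref{lem:sample}, $q^*-q(\mu_{\bar z})\le6\Delta+3D/\sqrt s$. This has mean
at most $(96+12)\beta/\sqrt s$. Rounding does not decrease $q$ in expectation,
because the diagonal of $\bar B$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Condition on~\eqref{eq:good}. The quantity $q^*-q(\mu_z)$ is nonnegative, so by
Lemma~\ref{lem:extend} it is $O(\gamma/\sqrt s)$ with probability $99/100$.
Lemma~\ref{lem:local} then gives $g(z^\sharp)\ge g(z^*)-O(\gamma/\sqrt s)$.
By~\eqref{eq:gain} and~\eqref{eq:good}, the output has frustration at most
$(1+\eps)\OPT$.

The stored signs take $O(ns)$ bits. They determine $x$, $\hat h$, $b$ and the columns
$S$ of $\bar B$, whose entries we recompute when needed. In Step~3 we keep the
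current $r^k$, which consists of $s+1$ rationals of $O(\log n)$ bits, and the $n$
counters $\sum_kz^k_v\le s$. So the space is $O(ns)$. The time is
$\Ot(n^2+ns^2+2^s\poly(s))=\Ot(n^2)+2^{O(s)}$.

For success probability $1-1/n$, run $O(\log n)$ copies with parameter $\eps/10$.
Evaluate their outputs using the median of $O(\log n)$ independent copies of
Lemma~\ref{lem:ams} with $\eta=\eps/10$, and return the best.
\end{proof}

\section{Space Lower Bounds}

\begin{theorem}[Formalization of Result~\ref{res:lb}]\label{thm:lb}
There is an absolute constant $\eps_0>0$ such that the following hold for
$n^{-1/2}\le\eps\le\eps_0$ and all single-pass algorithms with success probability at
least $3/5$.
\begin{enumerate}
\item[(a)] Estimating $\OPT$ within additive error $\eps n^2$ needs
$\Omega(\eps^{-4})$ bits.
\item[(b)] Problem~\ref{p:value} needs $\Omega(\eps^{-2}\log(\eps^2n))$ bits.
\item[(c)] Finding $x$ with $\frust(x)\le\OPT+\eps n^2$ needs $\Omega(n/\eps^2)$
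bits.
\end{enumerate}
Hence Problem~\ref{p:value} needs $\Omega(\eps^{-4}+\eps^{-2}\log n)$ bits and
Problem~\ref{p:part} needs $\Omega(n/\eps^2)$ bits.
\end{theorem}

The last sentence follows from $\OPT\le n^2/4$ and $\log(1/\eps)=O(\eps^{-2})$. In
each proof, Alice streams her edges and sends the memory state to Bob, who streams
the rest. All coins may be public. We choose a small constant $c$ first and then take
$\eps_0$ small enough that $c/\eps^2$ and $n$ are large.

\subsection{A Quartic Bound for Estimation}

Let $\lambda>0$ be a sufficiently small absolute constant, and let $N$ be large in
terms of $\lambda$. In this subsection $O(\cdot)$ hides constants independent of
$\lambda$, and $o(1)$ refers to $N\to\infty$. Set
\[
k=\lceil\lambda^5N\rceil,\qquad w=\lambda^{-5/4}.
\]
A \emph{sign matrix} is a symmetric $N\times N$ matrix with zero diagonal and $\pm1$
elsewhere. Let $\cX$ be the set of sign matrices with $\|X\|\le3\sqrt N$. It contains
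a $1-o(1)$ fraction of all sign matrices. Put $M_X=\lambda X/\sqrt N$, so that
$\|M_X\|\le3\lambda$ on $\cX$.

\begin{mdframed}
\textbf{The hidden covariance problem.} Alice gets a uniform $X\in\cX$. Bob gets
$Y\in\R^{N\times k}$. Let $Y_0$ be an independent $N\times k$ matrix of independent
standard Gaussians.
\begin{itemize}
\item \textsc{No}: $Y=Y_0$.
\item \textsc{Yes}: draw $z\in\{\pm1\}^k$ uniformly and
$\xi\sim\mathcal N(0,I+M_X)$. With $u=z/\sqrt k$, let
$Y=Y_0(I-uu^\top)+\xi u^\top$.
\end{itemize}
\end{mdframed}

We first show that Bob cannot tell the two cases apart. We then show that the
frustration index can.

\begin{lemma}\label{lem:hidden}
There is $\delta=\delta(\lambda)>0$ such that, for every function $\Pi$ on $\cX$ with
at most $2^{\delta N^2}$ values, the laws of $(\Pi(X),Y)$ in the two cases have total
variation distance at most $1/100$.
\end{lemma}
\begin{proof}
\emph{Step 1: a determinant.} For symmetric $M$ with $\|M\|\le1/2$, let $f_M$ be the
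density of $\mathcal N(0,I+M)$ with respect to $\mathcal N(0,I)$. If $g,g'$ are
jointly Gaussian standard vectors with $\E\,g'g^\top=\theta I$, then
\begin{equation}\label{eq:det}
\E f_M(g)f_{M'}(g')=\det(I-\theta^2MM')^{-1/2}.
\end{equation}
For $\theta=1$ this is a Gaussian integral, simplified by the identity
$(I+M)\big[(I+M)^{-1}+(I+M')^{-1}-I\big](I+M')=I-MM'$. For general $\theta$, note
that reweighting by $f_M(g)$ gives $g'$ the law $\mathcal N(0,I+\theta^2M)$. So
$\E[f_M(g)\mid g']=f_{\theta^2M}(g')$, and the case $\theta=1$ applies.

Fix a message and let $\mathcal R\subseteq\cX$ be its preimage. Given
$X\in\mathcal R$, the density of $Y$ under \textsc{Yes} with respect to \textsc{No}
is $\E_{X\in\mathcal R}\E_zf_{M_X}(Yz/\sqrt k)$. By~\eqref{eq:det}, the
$\chi^2$-divergence of these two laws satisfies
\begin{equation}\label{eq:chi}
1+\chi^2_{\mathcal R}=\E_{X,X'\in\mathcal R}\,\E_\theta
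\exp\Big(\sum_{j\ge1}\frac{\theta^{2j}}{2j}\tr\big((M_XM_{X'})^j\big)\Big).
\end{equation}
Here $X,X'$ are independent, and $\theta=\ip z{z'}/k$ for independent uniform
$z,z'\in\{\pm1\}^k$.

\emph{Step 2: good pairs.} Call $(X,X')$ \emph{good} if $|\tr(XX')|\le\lambda^4N^2$
and $|\tr((XX')^2)|\le\lambda^2N^3$. Fix $X\in\cX$ and let $X'$ be a uniform sign
matrix. By Hoeffding's inequality, the first condition fails with probability at most
$2e^{-\lambda^8N^2/4}$. The quantity $\tr((XX')^2)$ is a quadratic form in the
$\binom N2$ signs of $X'$, with mean $N(N-1)$. For every real symmetric $X'$ we have
$|\tr((XX')^2)|\le\|X\|^2\|X'\|_F^2$. So this form has operator norm at most $18N$
and Frobenius norm at most $18N^2$. By Proposition~\ref{t:hw}, the second condition
fails with probability $e^{-\Omega(\lambda^4N^2)}$. Thus, for some
$\delta=\delta(\lambda)>0$, every $X\in\cX$ forms a good pair with all but a
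$2^{-3\delta N^2}$ fraction of $\cX$.

\emph{Step 3: the divergence.} We always have
$|\tr((M_XM_{X'})^j)|\le N(9\lambda^2)^j$. So the exponent in~\eqref{eq:chi} is at
most $N$. For a good pair, the traces with $j=1$ and $j=2$ are at most $\lambda^6N$
in absolute value. The exponent is then at most
$O(\lambda^6)N\theta^2\le\kappa k\theta^2$, where $\kappa=O(\lambda)$. For a standard
Gaussian $g$,
\[
\E e^{\kappa k\theta^2}=\E e^{\sqrt{2\kappa k}\,\theta g}\le\E e^{\kappa g^2}
=(1-2\kappa)^{-1/2}.
\]
If $|\mathcal R|\ge2^{-2\delta N^2}|\cX|$, then all but a $2^{-\delta N^2}$ fraction
of the pairs in $\mathcal R\times\mathcal R$ are good. In that case
$\chi^2_{\mathcal R}\le O(\lambda)+2^{-\delta N^2}e^N$. The smaller preimages have
total probability at most $2^{-\delta N^2}$. The message has the same law in both
cases, so the total variation distance is $O(\sqrt\lambda)+o(1)$.
\end{proof}

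Define
\[
\val(X,Y)=\max_{x\in\{\pm1\}^N,\ z\in\{\pm1\}^k}
\Big(\frac{x^\top Xx}{\sqrt N}+\frac{w\,x^\top Yz}{\sqrt k}\Big),
\qquad v_0=wN\sqrt{2/\pi}.
\]

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, we have $\val\ge v_0+\lambda N/2$ under \textsc{Yes} and
$\val\le v_0+\lambda N/10$ under \textsc{No}.
\end{lemma}
\begin{proof}
The function $\val$ is $w\sqrt N$-Lipschitz in $Y$ for the Frobenius norm. Flipping
one sign of $X$, together with its mirror image, changes $\val$ by at most
$4/\sqrt N$.

\emph{\textsc{Yes}.} Condition on $X$ and the hidden $z$. Use this $z$ and
$x=\operatorname{sign}(\xi)$. Since $Yz/\sqrt k=\xi$ has standard Gaussian
coordinates, the second term has mean $v_0$. By the arcsine formula, the first has
mean
\[
\frac{N(N-1)}{\sqrt N}\cdot\frac2\pi\arcsin\frac\lambda{\sqrt N}
\ge\frac2\pi\lambda(N-1).
\]
The matrix $Y$ is conditionally Gaussian with covariance at most $2I$. So $\val$ has
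conditional variance at most $2w^2N$, and Chebyshev's inequality finishes this case.

\emph{\textsc{No}.} At a cost of $o(1)$ in probability, let $X$ be a uniform sign
matrix. By the Efron--Stein inequality and Proposition~\ref{t:gauss}, $\val$ has
variance $O(w^2N)$. So it suffices to bound its mean. By Jensen's inequality,
replacing the signs $X_{ij}$ by $\sqrt{\pi/2}\,g_{ij}$, with $g_{ij}$ standard
Gaussian, can only increase the mean. The first term becomes
$\sqrt{2\pi/N}\sum_{i<j}g_{ij}x_ix_j$. Between two points $x$ at Hamming distance
$d$, its increment has variance $8\pi d(N-d)/N\le8\pi d$. The increment of
$\sqrt{2\pi}\ip gx$, for $g\sim\mathcal N(0,I_N)$, has variance $8\pi d$. Apply
Proposition~\ref{t:sf} conditionally on $Y$, and then maximize over $x$:
\[
\E\,\val\le\E\max_z\big\|\sqrt{2\pi}\,g+wYz/\sqrt k\big\|_1 .
\]
For each $z$, the vector inside has law $\mathcal N(0,a^2I)$, where
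$a=\sqrt{w^2+2\pi}\le w+\pi/w$. The $\ell_1$ norm is $\sqrt N$-Lipschitz, so
Proposition~\ref{t:gauss} gives
\[
\E\,\val\le aN\sqrt{2/\pi}+a\sqrt{2Nk\ln2}
\le v_0+O\big(1/w+w\sqrt{k/N}\big)N=v_0+O(\lambda^{5/4})N .
\]
For small $\lambda$ this is at most $v_0+\lambda N/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
\emph{Bounding the entries.} Let $Y^\flat$ be $Y$ with its entries clipped to
$[-K,K]$, and let $D=Y-Y^\flat$. Clipping changes $\val$ by at most
$w\max_z\|Dz\|_1/\sqrt k$. Under \textsc{No}, the entries of $D$ are independent and
symmetric, with a standard deviation $d_K$ that tends to $0$ as $K\to\infty$.
Symmetrization over the rows $D_i$ and Proposition~\ref{t:contr} give
\[
\E\max_z\|Dz\|_1\le Nd_K\sqrt k+4\,\E\Big\|\sum_i\sigma_iD_i\Big\|_1
\le Nd_K\sqrt k+4kd_K\sqrt N\le5d_KN\sqrt k .
\]
Choose $K=K(\lambda)$ so that, under \textsc{No}, clipping changes $\val$ by at most
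$\lambda N/20$ with probability $0.99$. By Lemma~\ref{lem:hidden} with a constant
message, the same bound holds under \textsc{Yes} with probability $0.98$. So, except
with probability $0.02+o(1)$ in each case, $\val(X,Y^\flat)$ lies on the correct side
of a fixed interval of length $\lambda N/4$.

\emph{Building the graph.} Let $J$ be the symmetric matrix of order $N+k$ with
\[
J_{ij}=\eta X_{ij}\quad(i,j\le N),\qquad
J_{i,N+j}=\tfrac12\eta w\sqrt{N/k}\,Y^\flat_{ij}\quad(i\le N,\ j\le k),
\]
and zeros in the last $k\times k$ block. Choose $\eta=\eta(\lambda)>0$ so that all
entries lie in $[-1,1]$. The diagonal of $J$ is zero. So the maximum of its quadratic
form on $[-1,1]^{N+k}$ is attained at a sign vector, and it equals
$\eta\sqrt N\,\val(X,Y^\flat)$.

Take $N=\lfloor c/\eps^2\rfloor\le cn$. Form $N+k$ disjoint groups of
$r=\lfloor n/(N+k)\rfloor\ge n/(4N)$ vertices. Give each pair between groups $i$ and
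$j$ an independent random sign with mean $J_{ij}$. Give all other pairs independent
uniform signs. Bob generates the pairs that depend on $Y$, and Alice generates the
rest. By Fact~\ref{t:signs} and~\eqref{eq:frust}, with probability $1-o(1)$,
\[
\OPT=\tfrac12\tbinom n2-\tfrac14r^2\eta\sqrt N\,\val(X,Y^\flat)\pm\tfrac12n^{3/2}.
\]
The two cases are therefore separated by at least
$\eta\lambda n^2/(256\sqrt N)-n^{3/2}$. Since $n^{3/2}\le\eps n^2$, this exceeds
$2\eps n^2$ for small $c=c(\lambda)$.

So the streaming algorithm lets Bob answer correctly with probability at least $0.55$
in each case. Some fixing of the coins retains distinguishing advantage $0.1$. By
Lemma~\ref{lem:hidden}, the memory has more than $\delta N^2=\Omega(\eps^{-4})$ bits.
\end{proof}

\subsection{A Logarithmic Bound for Estimation}

We embed Hamming distance in the index, and then use the multi-scale argument of
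Kane, Nelson and Woodruff~\cite{KNW10}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Let $m=\lfloor(n-1)/2\rfloor$. Suppose the players hold strings in $\{\pm1\}^m$ at
Hamming distance $d$, and pad both with ones to length $n-1$. Alice streams the
balanced graph on $[n-1]$ whose camps are given by her string. Bob streams the edges
at vertex $n$, with signs given by his string. The two extensions of Alice's
partition cost $d\le m$ and $n-1-d\ge m$. Any other partition frustrates at least
$n-2\ge m$ of her edges. So $\OPT=d$. Taking the median of a constant number of runs,
we may assume success probability $0.99$.

Let $k=\lfloor c/\eps^2\rfloor$, and let $J$ be the largest integer with
$2^{J+1}k\le m$. For small $c$ we have $J=\Omega(\log(\eps^2n))$. Alice holds
independent uniform $X^1,\dots,X^J\in\{\pm1\}^k$. Block $i$ of her string is $X^i$
repeated $2^i$ times, and any remaining entries are ones in both strings. Let $\Pi$
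denote her message together with the coins.

Fix $j$. Give Bob $X^{>j}$ and an independent uniform $y\in\{\pm1\}^k$. He copies
Alice's blocks $i>j$ and repeats $y$ in block $j$. In each block $i<j$, he makes half
of the repetitions all $+1$ and the others all $-1$. Then
\[
d=\sum_{i<j}2^{i-1}k+2^{j-1}\big(k-\ip{X^j}y\big)\le2^{j+1}k .
\]
So with probability $0.99$ he learns $\ip{X^j}y$ up to error $4\eps k\le4\sqrt{ck}$.
Let $\sigma$ be the sign of his estimate. We have $\E|\ip{X^j}y|\ge\sqrt{k/3}$. By
Cauchy--Schwarz, the failure event costs at most $0.2\sqrt k$ in the expectation
below. Hence
\[
\sqrt k/4\le\E\,\sigma\ip{X^j}y
\le\E\big|\ip{\E[X^j\mid\Pi,X^{>j}]}y\big|\le\sqrt{2I(X^j;\Pi\mid X^{>j})},
\]
where the last step uses Fact~\ref{t:info}. By the chain rule, the message has at
least $Jk/32$ bits.
\end{proof}

\subsection{A Bound for Finding a Partition}

Bob will force the partition on one side of a bipartite graph held by Alice. The same
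device is used for sparse Max-Cut in~\cite{LNSW26}, and related Gap-Hamming instances
appear in~\cite{AKW14}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
Let $k=\lfloor c/\eps^2\rfloor$, $m=\lfloor n/2\rfloor$ and $r=\lfloor m/k\rfloor$,
so that $rk\ge n/3$. Take a set $U$ of $m$ vertices and a disjoint set $W$ made of
$k$ groups of $r$ vertices. Alice has a uniform $X\in\{\pm1\}^{U\times[k]}$ and joins
$v\in U$ to all of group $j$ with sign $X_{vj}$. Bob has an independent uniform
$y\in\{\pm1\}^k$ and joins groups $i$ and $j$, including $i=j$, with sign $y_iy_j$.
The remaining pairs get fixed signs that contribute at most $n^{3/2}$ in absolute
value to every $\Psi(x)$ (Fact~\ref{t:signs}). With $\Psi_0=\binom{rk}2$, we have
\[
\max_x\Psi(x)\ge\Psi_0+r\|Xy\|_1-n^{3/2}.
\]

Let $x$ be the output, and let $\xi\in[-1,1]^k$ list its means on the groups. Bob
negates $x$ if necessary so that $\ip y\xi=(1-\alpha)k$ with $\alpha\in[0,1]$. Then
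$\|\xi-y\|_2^2\le2\alpha k$. The pairs inside $W$ contribute
$\frac12(r^2\ip y\xi^2-rk)\le\Psi_0-\frac12\alpha(rk)^2$. With probability $1-o(1)$
we have $\|X\|=O(\sqrt m)$, and then
\begin{align*}
\Psi(x)&\le\Psi_0+r\,x_U^\top Xy+O\big(rm\sqrt{\alpha k}\big)
-\tfrac12\alpha(rk)^2+n^{3/2}\\
&\le\Psi_0+r\,x_U^\top Xy+O(m^2/k)+n^{3/2}.
\end{align*}
On success, $\Psi(x)\ge\max\Psi-2\eps n^2$. So with probability $3/5-o(1)$,
\[
x_U^\top Xy\ge\|Xy\|_1-O(n+\eps nk)
\ge\|Xy\|_1-O\big(k^{-1/2}+\sqrt c\big)\,m\sqrt k .
\]
In every case $x_U^\top Xy\ge-\|Xy\|_1$. The variable $\|Xy\|_1$ has mean at least
$m\sqrt{k/3}$ and variance at most $mk$. Since $(2\cdot\frac35-1)/\sqrt3>0.11$, it
follows for small $c$ and $\eps_0$ that $\E\,x_U^\top Xy\ge m\sqrt k/10$.

Let $\Pi$ be the message together with the coins, and let $\bar X=\E[X\mid\Pi]$. The
output depends only on $\Pi$ and $y$. So, by Fact~\ref{t:info},
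\[
m\sqrt k/10\le\E\,x_U^\top\bar Xy\le\E\|\bar Xy\|_1
\le\sqrt{m\,\E\|\bar X\|_F^2}\le\sqrt{2m\,I(X;\Pi)} .
\]
The message therefore has at least $mk/200=\Omega(n/\eps^2)$ bits.
\end{proof}

\subsection{Consequences for Dense Max-Cut}

\begin{corollary}\label{cor:maxcut}
Let $\eps\ge n^{-1/2}$ be sufficiently small. On graphs with $2n$ vertices and
$n(n-1)$ edges, a single-pass algorithm with success probability $2/3$ needs
$\Omega(\eps^{-4})$ bits to estimate the maximum cut within a factor $1\pm\eps$. It
needs $\Omega(n/\eps^2)$ bits to output a $(1-\eps)$-approximate cut.
\end{corollary}
\begin{proof}
Given a signed graph, make two copies $v_0,v_1$ of each vertex. Replace a negative
pair $uv$ by the edges $u_0v_0,u_1v_1$, and a positive pair by $u_0v_1,u_1v_0$. For a
cut $\sigma$ with values $\pm1$, put $a_v=(\sigma_{v_0}+\sigma_{v_1})/2$ and
$d_v=(\sigma_{v_0}-\sigma_{v_1})/2$. The cut has size
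$\binom n2+\Psi(d)-\sum_{u<v}a_ua_v$. The last term, with its sign, is at most $n/2$,
and it vanishes when $d\in\{\pm1\}^V$. As $\Psi$ is multilinear, the maximum cut
exceeds $\binom n2+\max_x\Psi(x)$ by an amount in $[0,n/2]$. So
Theorem~\ref{thm:lb}(a) gives the first claim.

For the second, replace the zero entries of $d$ by independent uniform signs. The
resulting value of $\Psi$ has mean $\Psi(d)$ and variance $O(n^3)$. With probability
$0.99$ we therefore lose only $O(n^{3/2})=O(\eps n^2)$. Apply
Theorem~\ref{thm:lb}(c) with a constant multiple of $\eps$.
\end{proof}

\appendix
\section{Standard Technical Tools}\label{app:tools}
\newtheorem{fact}[lemma]{Fact}

Below, $\sigma$ is a vector of independent uniform signs.

\begin{proposition}[Contraction {\cite[Theorem 4.12]{LT91}}]\label{t:contr}
If $\mathcal U\subset\R^s$ is bounded and $\psi$ is $1$-Lipschitz with $\psi(0)=0$,
then $\E\sup_{u\in\mathcal U}|\sum_i\sigma_i\psi(u_i)|
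\le2\,\E\sup_{u\in\mathcal U}|\sum_i\sigma_iu_i|$.
\end{proposition}

\begin{proposition}[Sudakov--Fernique with drift \cite{Vit00}]\label{t:sf}
Let $(G_i)$ and $(H_i)$ be centered Gaussian vectors with
$\E(G_i-G_j)^2\le\E(H_i-H_j)^2$ for all $i,j$. Then
$\E\max_i(a_i+G_i)\le\E\max_i(a_i+H_i)$ for all real $a_i$.
\end{proposition}

\begin{proposition}[Hanson--Wright \cite{RV13}]\label{t:hw}
There is an absolute constant $c_0>0$ such that, for every matrix $H$ and $t>0$,
\[
\Pr\big[|\sigma^\top H\sigma-\tr H|>t\big]
\le2\exp\big(-c_0\min\{t^2/\|H\|_F^2,\ t/\|H\|\}\big).
\]
\end{proposition}

\begin{proposition}[Gaussian concentration \cite{BLM13}]\label{t:gauss}
An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$.
The maximum of $m$ arbitrarily dependent variables of this form, each with mean $a$,
has mean at most $a+L\sqrt{2\ln m}$.
\end{proposition}

\begin{proposition}[BCH syndromes \cite{MS77}]\label{t:bch}
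For $k\le M$ there is an $\mathbb F_2$-linear map from $\mathbb F_2^M$ to
$O(k\log M)$ bits that is injective on vectors of weight at most $k$. Updating it and
decoding it take $\poly(M)$ time and $O(k\log M)$ bits.
\end{proposition}

\begin{fact}\label{t:signs}
Give independent random signs $A_{uv}$ to a set of pairs in $[n]$. With probability
$1-o(1)$, every $x\in\{\pm1\}^n$ satisfies
$|\sum(A_{uv}-\E A_{uv})x_ux_v|\le n^{3/2}$.
\end{fact}
\begin{proof}
By Hoeffding's inequality, each $x$ fails with probability at most $2e^{-n}$.
\end{proof}

\begin{fact}\label{t:info}
If $X$ is uniform on $\{\pm1\}^d$, then $\E\|\E[X\mid\Pi]\|_2^2\le2I(X;\Pi)$ for
every random variable $\Pi$, with information measured in bits.
\end{fact}
\begin{proof}
A sign with mean $u$ has entropy at most $1-u^2/2$. Apply subadditivity of entropy
conditionally on $\Pi$.
\end{proof}

We also use the following classical facts. Standard Gaussians with correlation
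$\theta$ satisfy
$\E[\operatorname{sign}(g)\operatorname{sign}(g')]=\frac2\pi\arcsin\theta$. The second
and fourth moments and H\"older's inequality give
$\E|\sum_{i\le k}\sigma_i|\ge\sqrt{k/3}$. A uniform symmetric $N\times N$ sign matrix
has norm $(2+o(1))\sqrt N$ with probability $1-o(1)$~\cite{FK81}. Viewing an
$m\times k$ matrix of independent signs, with $k\le m$, as a block of such a matrix
shows that its norm is $O(\sqrt m)$ with probability $1-o(1)$.

\end{document}
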